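\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Recurrent Group Extensions and Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a potential on a group extension of a countable Markov shift, depending only on the base, is recurrent if and only if an explicit random walk on the group is recurrent. We assume only that the extension is irreducible and that the potential has bounded distortion. Over a finite alphabet, recurrence holds if and only if the group is virtually $\Z^d$ with $d\le2$. This proves a conjecture of Jaerisch together with its converse. The main step shows that, on any countable group, a walk with quasi-Bernoulli increments has the same Green function, up to a bounded factor, as the walk with independent increments of the same law.
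\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $(\Sigma,\sigma)$ be a Markov shift over a countable alphabet $I$, let $G$ be a countable group, and let $\Psi:I\to G$ be a map, extended multiplicatively to words. We consider the group-extended Markov system
\[
\sigma\rtimes\Psi:\Sigma\times G\to\Sigma\times G,\qquad (x,g)\mapsto(\sigma x,g\Psi(x_1)).
\]
Our aim is to decide when the lift $\varphi\circ\pi_1$ of a potential $\varphi:\Sigma\to\R$ is recurrent in the sense of Sarig \cite{Sar}. Here $\pi_1$ is the projection to $\Sigma$. For a homomorphism $c:G\to(\R^+,\cdot)$, put
\[
\varphi_c(x):=\varphi(x)-\log c(\Psi(x_1)).
\]

Jaerisch \cite[Theorem 1.1]{Jae} treated the case where $\Sigma$ is finitely primitive, the extension is topologically mixing and $\varphi$ is H\"older continuous. He showed that $\varphi\circ\pi_1$ is recurrent precisely when, for some $c$, the potential $\varphi_c$ has finite pressure and the product of its Gibbs measure with counting measure on $G$ is conservative. He deduced that $G$ must be amenable. For finite $I$ he conjectured \cite[Conjecture 1.10]{Jae} that $G$ must even be a \emph{recurrent group}, that is, must carry an irreducible recurrent random walk.

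We replace conservativity by a condition on one probability measure on $G$, and we remove finite primitivity, mixing and H\"older continuity. Of a potential $\psi$ we require only \emph{bounded distortion}, also known as Bowen's condition:
\[
\sup_{n\ge1}\ \sup\{|S_n\psi(x)-S_n\psi(y)|:x_1=y_1,\dots,x_n=y_n\}<\infty,\qquad S_n\psi:=\sum_{j<n}\psi\circ\sigma^j.
\]

Two probability measures on $G$ appear in the statement; see Section \ref{sec:prelim} for terminology. Fix $a\in I$ and let $A$ be the set of first-return loops at $a$. If $\psi$ is recurrent on $\Sigma$, then it has an induced Gibbs measure $\mu^a_\psi$ on $A^\N$. If $\Sigma$ is finitely irreducible (for example, finitely primitive) and the Gurevi\v{c} pressure $\PP(\psi,\sigma)$ is finite, then $\psi$ has an invariant Gibbs measure $\mu_\psi$ on $\Sigma$. In these two cases we set
\[
m^a_\psi(g):=\sum_{w\in A:\,\Psi(w)=g}\mu^a_\psi[w],\qquad
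m_\psi(g):=\sum_{i\in I:\,\Psi(i)=g}\mu_\psi[i].
\]
A probability measure $m$ on $G$ is called \emph{recurrent} if $\sum_n m^{*n}(\id)=\infty$.

\begin{thm}\label{thm:main}
Let $(\Sigma\times G,\sigma\rtimes\Psi)$ be irreducible, let $\varphi:\Sigma\to\R$ have bounded distortion, and let $a\in I$. Then $\varphi\circ\pi_1$ is recurrent if and only if there is a homomorphism $c:G\to(\R^+,\cdot)$ such that
\begin{equation}\label{eq:crit}
\varphi_c\text{ is recurrent on }\Sigma\quad\text{and}\quad m^a_{\varphi_c}\text{ is recurrent}.
\end{equation}
If $\Sigma$ is finitely irreducible, then \eqref{eq:crit} is equivalent to
\begin{equation}\label{eq:crit2}
\PP(\varphi_c,\sigma)<\infty\quad\text{and}\quad m_{\varphi_c}\text{ is recurrent}.
\end{equation}
In the recurrent case we also have the following.
\begin{enumerate}
\item $c$ is the only homomorphism with $\PP(\varphi_c,\sigma)=\PP(\varphi\circ\pi_1,\sigma\rtimes\Psi)$.
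\item $G$ is a recurrent group. In particular, each finitely generated subgroup of $G$ is virtually $\Z^d$ for some $d\in\{0,1,2\}$.
\end{enumerate}
\end{thm}

No symmetry or moment condition is imposed, and $G$ need not be finitely generated. By (1), our $c$ is the homomorphism of \cite{Jae} whenever the results of that paper apply. Assertion (2) is optimal, since every irreducible recurrent random walk gives an example over a full shift. For finite alphabets, the potential drops out of the criterion.

\begin{cor}\label{cor:finite}
In the setting of Theorem \ref{thm:main}, let $I$ be finite. Then $\varphi\circ\pi_1$ is recurrent if and only if $G$ is virtually $\Z^d$ for some $d\in\{0,1,2\}$.
\end{cor}

\begin{proof}
The finite set $\Psi(I)$ generates $G$, so necessity follows from Theorem \ref{thm:main} (2).

Conversely, let $G_0\cong\Z^d$, $d\le2$, have finite index in $G$, and let $\mathcal R$ be a set of representatives of $G_0\backslash G$. Consider the Markov shift over $I\times\mathcal R$ in which $(j,r')$ may follow $(i,r)$ if $ij$ is admissible and $r\Psi(i)\in G_0r'$. Its extension by $(i,r)\mapsto r\Psi(i)r'^{-1}\in G_0$ is isomorphic to the given extension, via $((i,r),g)\mapsto(i,gr)$. So we may assume that $G=\Z^d$.

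For $\theta\in\R^d$ let $\varphi^\theta(x):=\varphi(x)+\langle\theta,\Psi(x_1)\rangle$ and $p(\theta):=\PP(\varphi^\theta,\sigma)$. The function $p$ is Lipschitz. It tends to infinity with $|\theta|$, because each standard basis vector, and its negative, is the value of $\Psi$ on some loop. Let $\theta$ minimise $p$, let $\nu:=\mu_{\varphi^\theta}$, and let $v:=\int\Psi(x_1)\,d\nu$.

The partition sums of $\varphi^{\theta'}$ over words of length $n$ are submultiplicative, and hence at least $\e^{np(\theta')}\ge\e^{np(\theta)}$. Taking $\theta'=\theta-Lv/n$ and using the Gibbs property of $\nu$, we get
\[
1\le C\int\exp\bigl(-L\langle v,\Psi(x_1\cdots x_n)\rangle/n\bigr)\,d\nu,
\]
with $C$ independent of $n$ and $L>0$. By the ergodic theorem, $1\le C\e^{-L|v|^2}$ for all $L$, so $v=0$. Thus $m_{\varphi^\theta}$ is a centred, finitely supported measure on $\Z^d$. It is recurrent by the Chung--Fuchs theorem, and \eqref{eq:crit2} holds.
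\end{proof}

Continuity of $\varphi$ cannot take the place of bounded distortion.

\begin{example}
Let $G$ be any finitely generated group and let $\Sigma=\{0,\dots,r\}^\N$. Let $\Psi(0)=\id$, and let $\Psi(1),\dots,\Psi(r)$ generate $G$ as a semigroup. In the manner of Hofbauer \cite{Hof}, put $\varphi(0^\infty)=0$, and $\varphi(x)=-\beta/k$ if $x_k$ is the first non-zero letter of $x$. A block $0^{k-1}j$ with $j\neq0$ has weight at most $(k+1)^{-\beta}$. Choose $\beta$ with $r\sum_{k\ge1}(k+1)^{-\beta}\le1$. Then the points of period $n$ in $[0]\times\{\id\}$ have total weight between $1$ and $n+1$. So at the state $(0,\id)$ the pressure is zero and the series defining recurrence diverges.
\end{example}

Theorem \ref{thm:main} rests on a comparison principle. Let $A$ now be any countable set. A shift-invariant probability measure $\mu$ on $A^\Z$ is \emph{quasi-Bernoulli} with constant $D$ if
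\[
D^{-1}\mu[u]\mu[v]\le\mu[uv]\le D\mu[u]\mu[v]\qquad\text{for all words }u,v.
\]

\begin{thm}\label{thm:compare}
For every $D\ge1$ there is $K\ge1$ with the following property. Let $\mu$ be quasi-Bernoulli with constant $D$, and let $\mu_0$ be the Bernoulli measure with the same one-letter marginal.
\begin{enumerate}
\item Let $U$ map $A$ to the unitary operators on a complex Hilbert space $V$. Let $f\in V$ and $c_0,\dots,c_N\in\mathbb C$, and put $S(x):=\sum_{n=0}^Nc_nU(x_1)\cdots U(x_n)f$. Then
\[
K^{-1}\int|S|^2\,d\mu_0\le\int|S|^2\,d\mu\le K\int|S|^2\,d\mu_0.
\]
\item Let $\Psi$ map $A$ to a countable group $G$, and let $m$ be the law of $\Psi(x_1)$. For every subgroup $H$ of $G$ and every $s\in(0,1)$,
\[
K^{-1}\le\frac{\sum_{n\ge0}s^n\mu\{\Psi(x_1\cdots x_n)\in H\}}{\sum_{n\ge0}s^nm^{*n}(H)}\le K.
\]
\end{enumerate}
\end{thm}

No spectral gap is available in this generality. Instead we show that the correlations of a quasi-Bernoulli measure are summable over dyadic scales (Proposition \ref{prop:scales}). We then write the Green operator as $(1-sT(s))^{-1}$ for a curve of contractions $T(s)$. Summability implies that this curve has finite hyperbolic length, and its starting point $T(0)$ is the operator of the random walk.

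Section \ref{sec:prelim} contains the background material and Section \ref{sec:proofs} the proofs. Before that we give a geometric application and discuss earlier work.

\subsection{Normal subgroups of divergence type}

Let the free group $\F_t$, $t\ge2$, act isometrically on a geodesic Gromov hyperbolic space $(X,d)$, and suppose that an orbit map $g\mapsto go$ is a quasi-isometric embedding. A subgroup $N$ is of \emph{divergence type} if $\sum_{g\in N}\e^{-s\,d(o,go)}$ diverges at its exponent of convergence $s=\delta(N)$.

\begin{cor}
A non-trivial normal subgroup $N$ of $\F_t$ is of divergence type if and only if $\F_t/N$ is finite, virtually $\Z$ or virtually $\Z^2$.
\end{cor}

\begin{proof}
Let $\Sigma$ be the shift of reduced words and let $\Psi$ be the quotient map to $\F_t/N$. Given letters $i,j$, conjugating a non-trivial element of $N$ by a suitable word of length two gives a non-empty word $\tau\in N$ with $i\tau j$ reduced. Hence the extension is irreducible.

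By the Morse lemma, $W_s(\omega):=\e^{-s\,d(o,\omega o)}$ is a weight in the sense of Section \ref{sub:symb}. Inserting the words $\tau$ shows that $\sum_{\omega\in N}W_s(\omega)$ converges if and only if its subseries over loops at a fixed letter does. The pressure of $W_s$ on the extension is continuous and strictly decreasing in $s$, since the orbit map is quasi-isometric. It therefore vanishes at $\delta(N)$. So $N$ is of divergence type if and only if $W_{\delta(N)}$ is recurrent on the extension. Now apply Corollary \ref{cor:finite}, which holds for weights (see Section \ref{sub:symb}).
\end{proof}

\subsection{Related results}

Jaerisch proved his conjecture for potentials depending on one coordinate \cite[Proposition 1.9]{Jae}. For H\"older potentials and abelian groups, recurrence has been studied by Fourier methods by Rees \cite{Rees}, Guivarc'h \cite{Gui}, and Aaronson and Denker \cite{AD}. Recently, Gomez and Terhesiu \cite{GT} proved a local limit theorem for extensions of Gibbs--Markov maps by $\Z/2\Z\ltimes\Z^d$, under a symmetry assumption. For these groups they obtained the dichotomy between $d\le2$ and $d\ge3$. For geodesic flows on rank-one locally symmetric spaces, recurrence can be compared with that of Brownian motion or of random walks; see \cite{LS,Ben}.

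For general groups, the theorems of Stadlbauer \cite{Sta} and of Dougall and Sharp \cite{DS} relate amenability to the pressure of the extension. They concern the exponential rate of the partition sums, whereas recurrence depends on the subexponential factor. We know of no earlier proof of the conjecture.

\section{Preliminaries}\label{sec:prelim}

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Invariant measures on one-sided shifts are identified with their two-sided extensions.

\subsection{Symbolic dynamics}\label{sub:symb}

Let $\Sigma^n$ be the set of admissible words of length $n$, and let $[\omega]$ be the cylinder of a word $\omega$. The shift is \emph{irreducible} if for all $i,j\in I$ there is a word $\tau$ with $i\tau j$ admissible. It is \emph{finitely irreducible} if these connecting words $\tau$ can be taken from a finite set. We regard $\Sigma\times G$ as a Markov shift over $I\times G$.

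A \emph{weight} is a positive function $W$ on admissible words such that $W(uv)\asymp W(u)W(v)$ whenever $uv$ is admissible. The empty word has weight $1$. A potential $\psi$ with bounded distortion defines the weight
\[
W_\psi(\omega):=\exp\sup_{[\omega]}S_{|\omega|}\psi.
\]
Potentials enter our definitions and proofs only through their weights, so all results hold for arbitrary weights.

A \emph{loop} at $a$ is a word $w$ starting with $a$ such that $wa$ is admissible. It is a \emph{first-return loop} if it contains $a$ only once. The loops at $a$ and the empty word form the free monoid $A^*$ on the set $A$ of first-return loops. For $w\in A^*$, the length $|w|$ always counts letters of $I$. If the extension is irreducible, then so is $\Sigma$, and $\Psi(A^*)=G$.

\subsection{Recurrent potentials}

Let $\Sigma$ be irreducible, let $\psi$ have bounded distortion, and let $Z_n(\psi,a)$ be the sum of $W_\psi(w)$ over loops at $a$ of length $n$. Up to a bounded factor, this is the usual sum over periodic points. The \emph{Gurevi\v{c} pressure} is $\PP(\psi,\sigma):=\limsup_n\frac1n\log Z_n(\psi,a)$. We call $\psi$ \emph{recurrent} if
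\[
\PP(\psi,\sigma)<\infty\quad\text{and}\quad\sum_n\e^{-n\PP(\psi,\sigma)}Z_n(\psi,a)=\infty.
\]
By irreducibility, neither notion depends on $a$. Concatenating loops shows that $\PP(\psi,\sigma)>-\infty$, and that all $Z_n(\psi,a)$ are finite if the pressure is. For $\psi\circ\pi_1$ on an irreducible extension, these definitions at the state $(a,\id)$ amount to keeping only the loops with $\Psi(w)=\id$.

The next fact is standard (compare \cite{Bow,MU}). We recall the argument because we do not assume continuity.

\begin{fact}\label{fact:gibbs}
Let $\Sigma$ be finitely irreducible and let $W$ be a weight with finite pressure $P$. There is a unique invariant probability measure $\nu$ with $\nu[\omega]\asymp\e^{-|\omega|P}W(\omega)$, and it is ergodic.
\end{fact}

\begin{proof}
Put $Z_n:=\sum_{\omega\in\Sigma^n}W(\omega)$. Closing words into loops by connecting words shows that $Z_n$ is finite and has exponential growth rate $P$.

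The words of length $n$ which may precede a given letter have total weight $\asymp Z_n$. To see this, append a connecting word $\tau$ to an arbitrary word of length $n$, and delete the first $|\tau|$ letters of the result. The same holds for words which may follow a given letter. Hence $Z_{n+k}\asymp Z_nZ_k$, and so $Z_n\asymp\e^{nP}$.

Under the distribution $W/Z_n$ on $\Sigma^n$, a word $\omega$ therefore occurs at any given position with probability $\asymp\e^{-|\omega|P}W(\omega)$. Average over positions and pass to a subsequential limit. By dominated convergence, the limit is an invariant probability measure $\nu$ as required.

If $L$ bounds the lengths of the connecting words, then $\sum_{l\le L}\nu([u]\cap\sigma^{-|u|-l}E)\gtrsim\nu[u]\nu(E)$ for cylinders $E$, and hence for Borel sets $E$. This gives ergodicity, and uniqueness follows.
\end{proof}

For $W=W_\psi$ this measure is the Gibbs measure $\mu_\psi$. If $\Sigma$ is merely irreducible, an \emph{induced Gibbs measure} for $\psi$ is an invariant probability measure $\mu^a_\psi$ on $A^\N$ with
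\[
\mu^a_\psi[w]\asymp\e^{-|w|\PP(\psi,\sigma)}W_\psi(w),\qquad w\in A^*.
\]
It is quasi-Bernoulli, hence ergodic and unique. Its existence implies that $\psi$ is recurrent, because $\sum_{w\in A^n}\mu^a_\psi[w]=1$ for every $n$. The converse is the case $G=\{\id\}$ of Lemma \ref{lem:normalise} below.

\subsection{Recurrent groups}

We use Varopoulos' solution of Kesten's conjecture.

\begin{thm}[{\cite{Var}; see \cite[Theorem 3.24]{Woe}}]\label{thm:var}
A finitely generated group which carries an irreducible recurrent random walk is virtually $\Z^d$ for some $d\in\{0,1,2\}$.
\end{thm}

An irreducible recurrent walk, observed at its visits to a subgroup, is an irreducible recurrent walk on that subgroup. So Theorem \ref{thm:var} applies to every finitely generated subgroup of a recurrent group. In particular, recurrent groups are amenable.

\section{Proof of the main results}\label{sec:proofs}

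\subsection{Summability over scales}

In this subsection and the next, $\mu$ is quasi-Bernoulli on $A^\Z$ with constant $D$, and all constants depend only on $D$. We discard letters of measure zero. Expectations $\E$ and $L^2$-norms $\|\cdot\|$ refer to $\mu$. For an interval $J$ of integers, $x_J$ is the word read on $J$.

Let $Q$ be the product of the laws of $(x_j)_{j\le0}$ and $(x_j)_{j>0}$. Then $D^{-1}Q\le\mu\le DQ$. The positive measure $\mu-D^{-1}Q$ has the same two marginals as $(1-D^{-1})Q$. By the Cauchy--Schwarz inequality, a function of the past and a function of the future therefore have correlation at most $1-D^{-1}$. Let $\phi$ be a function of $x_J$, and let $\bar\phi$ be the average of its translates over $2^l$ disjoint translates of $J$. Induction on $l$ gives
\begin{equation}\label{eq:avg}
\|\bar\phi-\E\phi\|\le\vartheta^l\|\phi\|,\qquad\vartheta:=\bigl(1-\tfrac1{2D}\bigr)^{1/2}<1.
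\end{equation}

For $J=(p,q]$ and $p\le i\le q$, put
\[
\kappa_i^J:=\frac{\mu[x_{(p,i]}]\,\mu[x_{(i,q]}]}{\mu[x_J]}\in[D^{-1},D].
\]
Summing over the added letters gives
\begin{equation}\label{eq:mart}
\E(\kappa_i^{J'}\mid x_J)=\kappa_i^J\qquad\text{for }J\subset J'.
\end{equation}
For $t\ge1$, let
\[
\gamma_t:=\E\log\frac{\mu[x_{[0,t]}]\,\mu[x_{(0,t)}]}{\mu[x_{[0,t)}]\,\mu[x_{(0,t]}]}\ge0.
\]
This is the mutual information of $x_0$ and $x_t$ given the letters between them. Telescoping in both endpoints shows that $-\E\log\kappa_i^J$ is the sum of $\gamma_{j'-j}$ over all $j,j'\in J$ with $j\le i<j'$. In particular, $\sum_tt\gamma_t\le\log D$.

For $J\subset J'$, the ratio $\xi=\kappa_i^{J'}/\kappa_i^J$ has mean $1$ and lies in $[D^{-2},D^2]$. So $\E(\xi-1)^2\asymp\E(\xi-1-\log\xi)=-\E\log\xi$, which gives
\begin{equation}\label{eq:info}
\|\kappa_i^{J'}-\kappa_i^J\|^2\asymp\sum_{\substack{j\le i<j'\\ \{j,j'\}\subset J',\ \{j,j'\}\not\subset J}}\gamma_{j'-j}.
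\end{equation}
For $n\ge1$ and $k\ge0$, put
\[
\eta_n:=\sum_{t\ge n}\gamma_t,\qquad\alpha_k:=(2^k\eta_{2^k})^{1/2}.
\]
The bound on $\sum t\gamma_t$ says that $(\alpha_k)$ is square-summable. We need more.

\begin{prop}\label{prop:scales}
We have $\sum_{n\ge1}(\eta_n/n)^{1/2}\le\sum_{k\ge0}\alpha_k\lesssim1$.
\end{prop}

The idea is that each scale multiplies $\kappa_i^J$ by a factor which varies slowly with $i$. Hence $\log\kappa_i^J$ resembles a branching random walk, whose extremes can stay bounded only if the step sizes are summable. As in an argument of Dekking and Host \cite{DH}, we bound the fluctuations of a maximum by the increments of its mean. We begin with slow variation. Put $J_k:=(-2^{k+1},2^{k+1}]$.

\begin{lem}\label{lem:slow}
Let $J'\supset J_k$ be a finite interval and let $\xi:=\kappa_0^{J'}/\kappa_0^{J_k}$. Then
\[
\Bigl\|\max_{|i|\le2^k}\bigl|\kappa_i^{J'}-\xi\,\kappa_i^{J_k}\bigr|\Bigr\|\lesssim\alpha_k.
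\]
\end{lem}

\begin{proof}
Write $J_k=(p,q]$ and $J'=(p',q']$, and put $N_i:=\kappa_p^{(p',i]}$ and $N_i':=\kappa_q^{(i,q']}$. Cancellation shows that $N_iN_i'\,\kappa_i^{J'}/\kappa_i^{J_k}$ does not depend on $i$. All four factors lie in $[D^{-1},D]$, so
\[
|\kappa_i^{J'}-\xi\,\kappa_i^{J_k}|\lesssim|N_i-N_0|+|N_i'-N_0'|.
\]
By \eqref{eq:mart}, $(N_i)$ is a martingale. Doob's inequality and \eqref{eq:info} give
\[
\Bigl\|\max_{|i|\le2^k}|N_i-N_0|\Bigr\|^2\lesssim\|N_{2^k}-N_{-2^k}\|^2\lesssim\sum_{j\le p}\ \sum_{-2^k<j'\le2^k}\gamma_{j'-j}\le2\alpha_k^2.
\]
The same argument applies to $(N_i')$, which is a martingale as $i$ decreases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scales}]
The first inequality holds because $\eta_n$ decreases. For the second, fix a sign $\pm$ and put
\[
Y_k:=\max_{|i|\le2^k}(\pm\kappa_i^{J_k}),\quad q_k:=\E Y_k,\quad u_k:=\|(Y_k-q_k)_+\|,\quad l_k:=\|(q_k-Y_k)_+\|.
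\]
Let $d_k:=u_k+l_k$. All these quantities are bounded. Below, $m\ge2$ is an integer, and implied constants do not depend on $m$.

\emph{Step 1: upper fluctuations.} Tile $(-2^{k+m},2^{k+m}]$ by $2^{m-1}$ translates $J^{(r)}$ of $J_k$. Let $Y^{(r)}$ be the corresponding translate of $Y_k$, and let $i_r$ be the first index attaining this maximum. Then $i_r$ is a function of $x_{J^{(r)}}$, and $Y_{k+m}\ge\pm\kappa_{i_r}^{J_{k+m}}$. So \eqref{eq:mart} gives
\[
\E(Y_{k+m}\mid x_{J^{(r)}})\ge Y^{(r)}.
\]
In particular, $\Delta_{k,m}:=q_{k+m}-q_k\ge0$, and $\sum_k\Delta_{k,m}\lesssim m$ by telescoping.

It also follows that $\E(\phi Y_k)\le\E(\bar\phi\,Y_{k+m})$ for every bounded function $\phi\ge0$ of $x_{J_k}$, where $\bar\phi$ is the average of its translates to the $J^{(r)}$. If $u_k>0$, take $\phi=(Y_k-q_k)_+/u_k$. Then $\E\phi\le\|\phi\|=1$, and \eqref{eq:avg} yields
\begin{equation}\label{eq:upper}
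u_k=\E\bigl(\phi\,(Y_k-q_k)\bigr)\le\E\bigl(\bar\phi\,(Y_{k+m}-q_k)\bigr)\le\Delta_{k,m}+\vartheta^{m-1}d_{k+m}.
\end{equation}
The resulting bound is trivial if $u_k=0$.

\emph{Step 2: lower fluctuations.} Use the tiling with $m=2$, which has two tiles. Let $i$ be the centre of $J^{(r)}$. In \eqref{eq:info} for $J^{(r)}\subset J_{k+2}$, every distance $j'-j$ exceeds $2^k$ and occurs at most $2^{k+4}$ times. Thus $\|\kappa_i^{J_{k+2}}-\kappa_i^{J^{(r)}}\|\lesssim\alpha_k$. Together with Lemma \ref{lem:slow}, translated to $J^{(r)}$, this gives
\[
Y_{k+2}\ge\max(Y^{(1)},Y^{(2)})-\rho,\qquad\rho\ge0,\quad\|\rho\|\lesssim\alpha_k.
\]
By the quasi-Bernoulli property and the identity $\E(q_k-Y_k)_+=\E(Y_k-q_k)_+$,
\[
\E\bigl(q_k-\max(Y^{(1)},Y^{(2)})\bigr)_+^2\le\E\bigl((q_k-Y^{(1)})_+(q_k-Y^{(2)})_+\bigr)\le Du_k^2.
\]
Therefore
\begin{equation}\label{eq:lower}
l_{k+2}\lesssim\Delta_{k,2}+u_k+\alpha_k.
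\end{equation}
Sum \eqref{eq:upper} and \eqref{eq:lower} over $k\le n$. Shifting the index by $m$ changes a sum of bounded terms by $O(m)$, so
\[
\sum_{k\le n}d_k\lesssim m+\vartheta^{m-1}\sum_{k\le n}d_k+\sum_{k\le n}\alpha_k.
\]
Choosing $m$ large in terms of $D$, we obtain, for either sign,
\begin{equation}\label{eq:fluct}
\sum_{k\le n}d_k\lesssim1+\sum_{k\le n}\alpha_k.
\end{equation}

\emph{Step 3: comparison of distant scales.} Let $m\ge2$ be arbitrary again, and put $\xi_k:=\kappa_0^{J_{k+m}}/\kappa_0^{J_k}$. By Lemma \ref{lem:slow}, $Y_{k+m}\ge\xi_kY_k-\rho$ with $\rho\ge0$ and $\|\rho\|\lesssim\alpha_k$. Hence
\[
Y_k(\xi_k-1)\le|Y_{k+m}-Y_k|+\rho,\qquad\|Y_{k+m}-Y_k\|\le\Delta_{k,m}+d_k+d_{k+m}.
\]
For the sign $+$ we have $Y_k\ge D^{-1}$, so this bounds $(\xi_k-1)_+$. For the sign $-$ we have $Y_k\le-D^{-1}$, so it bounds $(1-\xi_k)_+$. With \eqref{eq:fluct} we conclude that
\begin{equation}\label{eq:xi}
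\sum_{k\le n}\|\xi_k-1\|\lesssim m+\sum_{k\le n}\alpha_k.
\end{equation}

Put $b_j:=(\sum_{2^j\le t<2^{j+1}}t\gamma_t)^{1/2}\lesssim1$. Since $\alpha_k\le\sum_{j\ge k}2^{(k-j)/2}b_j$, we have
\begin{equation}\label{eq:ab}
\sum_{k\le n}\alpha_k\lesssim1+\sum_{j\le n}b_j.
\end{equation}
If $2^{k+2}\le t<2^{k+m+1}$, then all $t$ pairs $j\le0<j'$ with $j'-j=t$ lie in $J_{k+m}$, and none lies in $J_k$. By \eqref{eq:info} and the Cauchy--Schwarz inequality,
\[
\|\xi_k-1\|\gtrsim\Bigl(\sum_{j=k+2}^{k+m}b_j^2\Bigr)^{1/2}\ge\frac1{\sqrt{m-1}}\sum_{j=k+2}^{k+m}b_j.
\]
Summing over $k\le n$ and using \eqref{eq:xi} and \eqref{eq:ab}, we get
\[
\sqrt{m-1}\sum_{j=m}^nb_j\lesssim m+\sum_{j=m}^nb_j.
\]
For $m$ large in terms of $D$, this gives $\sum_jb_j\lesssim1$. Now \eqref{eq:ab} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}

Extend $U$ multiplicatively to words. For $s\in(0,1)$ and $f,g\in V$, put
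\[
X^+:=\sum_{n\ge0}s^nU(x_{(0,n]})f,\qquad X^-:=\sum_{n\ge0}s^nU(x_{(-n,0]})^*g,\qquad Z^\pm:=X^\pm-\E X^\pm.
\]

\begin{lem}\label{lem:cov}
There is a function $\varepsilon\ge0$, depending only on $\mu$, such that
\[
|\E\langle Z^+,Z^-\rangle|\le\varepsilon(s)\,\|Z^+\|\,\|Z^-\|\qquad\text{and}\qquad\int_0^1\frac{\varepsilon(s)}{1-s}\,ds\lesssim1.
\]
\end{lem}

\begin{proof}
We may assume that $\|Z^\pm\|=1$. Splitting the series at $n$ gives
\begin{equation}\label{eq:split}
Z^+=(\text{a function of }x_{(0,n]})+s^nU(x_{(0,n]})\,Z^+\circ\sigma^n.
\end{equation}
Let $\E_n$ denote conditional expectation given $(x_j)_{j\le n}$, and put $\delta_n:=\E_nZ^+-\E_{n-1}Z^+$. By \eqref{eq:split}, $\delta_{n+1}=s^nU(x_{(0,n]})\,\delta_1\circ\sigma^n$. Since $\sum_{n\ge1}\|\delta_n\|^2\le1$, it follows that
\[
\|\delta_n\|\le s^{n-1}(1-s^2)^{1/2}\qquad(n\ge1).
\]

Let $\kappa:=dQ/d\mu$. Then $\E(\kappa\mid x_J)=\kappa_0^J$, $\E_0\kappa=1$ and $\E_0(\kappa Z^+)=0$. Expanding the last identity in martingale differences gives
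\[
\E_0Z^+=-\sum_{n\ge1}\E_0\bigl((\E_n\kappa-\E_{n-1}\kappa)\,\delta_n\bigr).
\]
Letting the left endpoint tend to $-\infty$ in \eqref{eq:info}, we find $\|\E_n\kappa-\E_{n-1}\kappa\|^2\lesssim\eta_n$. Moreover, $|\E_0Z^+|\le D\,\E|Z^+|\le D$. Therefore
\[
\|\E_0Z^+\|^2\le D\,\E|\E_0Z^+|\lesssim\beta(s):=(1-s)^{1/2}\sum_{n\ge1}s^{n-1}\eta_n^{1/2}.
\]

Put $Z_k^+:=\E(Z^+\mid x_{(0,2^k]})$ and $Z_k^-:=\E(Z^-\mid x_{(-2^k,0]})$. We have $\|Z_k^+\|^2\le\|\E_0Z^+\|^2+\sum_{n=1}^{2^k}\|\delta_n\|^2$. The bounds above and \eqref{eq:split} thus give the case $+$ of
\begin{equation}\label{eq:Zk}
\|Z_k^\pm\|^2\lesssim\beta(s)+2^k(1-s),\qquad\|Z^\pm-Z_k^\pm\|\le s^{2^k}.
\end{equation}
The case $-$ follows by reversing time and replacing $U$ by $U^*$, which changes neither $D$ nor the $\gamma_t$.

Now put $\Phi:=\langle Z^+,Z^-\rangle$, so that $\E\Phi=\int\kappa^{-1}\Phi\,dQ$. Under $Q$, the conditional expectations of $\kappa^{-1}$ and $\Phi$ given $x_{(-2^k,2^k]}$ are
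\[
L_k:=1/\kappa_0^{(-2^k,2^k]}\qquad\text{and}\qquad\Phi_k:=\langle Z_k^+,Z_k^-\rangle.
\]
Hence
\[
\E\Phi=\int L_0\Phi_0\,dQ+\sum_{k\ge0}\int(L_{k+1}-L_k)(\Phi_{k+1}-\Phi_k)\,dQ.
\]
By \eqref{eq:info}, $\|L_{k+1}-L_k\|_{L^2(Q)}\lesssim\alpha_k$. The $L^2(Q)$-norm of $\Phi_{k+1}-\Phi_k$ is at most that of $\Phi_{k+1}$, and at most that of $\Phi-\Phi_k$. Past and future are independent under $Q$, so by \eqref{eq:Zk} this norm is $\lesssim\beta(s)+\min\{2^k(1-s),s^{2^k}\}$. Since $\sum\alpha_k\lesssim1$, we may take for $\varepsilon(s)$ a constant multiple of
\[
(1-s)+\beta(s)+\sum_{k\ge0}\alpha_k\min\{2^k(1-s),s^{2^k}\}.
\]
Finally, for $n\ge1$,
\[
\int_0^1\frac{s^{n-1}}{(1-s)^{1/2}}\,ds\lesssim n^{-1/2},\qquad\int_0^1\frac{\min\{n(1-s),s^n\}}{1-s}\,ds\le2.
\]
So the integral bound follows from Proposition \ref{prop:scales}.
\end{proof}

The function $T$ in the next proof is an operator-valued Schur function; see \cite{BGVW} for the role of such functions in the recurrence of unitary evolutions. Lemma \ref{lem:cov} improves its Schwarz--Pick inequality by the factor $\varepsilon(s)$.

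\begin{proof}[Proof of Theorem \ref{thm:compare}]
Put $P_n:=\E\,U(x_{(0,n]})$ and $R=R(s):=\sum_{n\ge0}s^nP_n$. Then $\E X^+=Rf$ and $\E X^-=R^*g$. Stationarity and unitarity give
\[
\|X^+\|^2=\frac{\langle(R+R^*-1)f,f\rangle}{1-s^2},\qquad
\|X^-\|^2=\frac{\langle(R+R^*-1)g,g\rangle}{1-s^2},
\]
\[
\E\langle X^+,X^-\rangle=\sum_{n\ge0}(n+1)s^n\langle P_nf,g\rangle=\langle(R+sR')f,g\rangle.
\]
In particular $R+R^*\ge1$, so $R$ is invertible. Write $R(s)^{-1}=1-sT(s)$. Then $T$ is real-analytic on $[0,1)$ and $T(0)=P_1$.

Given $h,h'\in V$, choose $f=(1-sT)h$ and $g=(1-sT^*)h'$. Subtracting the means in the formulae above, we obtain
\[
\|Z^+\|^2=\frac{s^2}{1-s^2}\bigl(|h|^2-|Th|^2\bigr),\qquad
\|Z^-\|^2=\frac{s^2}{1-s^2}\bigl(|h'|^2-|T^*h'|^2\bigr).
\]
Since $R^{-1}R'R^{-1}=T+sT'$, we also have
\[
\E\langle Z^+,Z^-\rangle=\langle R^{-1}(R+sR'-R^2)R^{-1}h,h'\rangle=s^2\langle T'h,h'\rangle.
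\]
Thus $T(s)$ is a contraction, and Lemma \ref{lem:cov} becomes
\begin{equation}\label{eq:pick}
|\langle T'h,h'\rangle|\le\frac{\varepsilon(s)}{1-s^2}\bigl(|h|^2-|Th|^2\bigr)^{1/2}\bigl(|h'|^2-|T^*h'|^2\bigr)^{1/2}.
\end{equation}

Now fix $r\in(0,1)$ and a vector $f\ne0$. Put
\[
B(s):=(1-rT(s))^{-1},\qquad p(s):=2\operatorname{Re}\langle B(s)f,f\rangle-|f|^2.
\]
With $h=Bf$ and $h'=B^*f$, we have
\[
p=|h|^2-r^2|Th|^2=|h'|^2-r^2|T^*h'|^2>0,\qquad p'=2r\operatorname{Re}\langle T'h,h'\rangle.
\]
By \eqref{eq:pick}, $|p'|\le2\varepsilon(s)p/(1-s^2)$. Integrating gives
\begin{equation}\label{eq:harnack}
p(r)\asymp p(0).
\end{equation}
Here $B(r)=\sum_nr^nP_n$, while $B(0)=\sum_nr^nP_1^n$ is the corresponding operator for $\mu_0$.

For (2), let $U(w)$ be translation by $\Psi(w)$ on $\ell^2(G/H)$, and let $f$ be the indicator of the coset $H$. If $\Gamma,\Gamma_0\ge1$ are the numerator and denominator in (2), then \eqref{eq:harnack} reads $2\Gamma-1\asymp2\Gamma_0-1$. This proves (2).

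For (1), Herglotz's theorem gives a measure $\lambda$ on the unit circle with $\int z^n\,d\lambda=\langle P_nf,f\rangle$ for $n\ge0$. It satisfies $\int|S|^2d\mu=\int|\sum c_nz^n|^2d\lambda$. Let $\lambda_0$ be its analogue for $\mu_0$. Apply \eqref{eq:harnack} with the operator of each letter multiplied by a number $\zeta$ of modulus one. This shows that the Poisson integrals of $\lambda$ and $\lambda_0$ are comparable on the whole unit disc. Letting $r\to1$ gives $\lambda\asymp\lambda_0$, and (1) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

From now on the extension is irreducible and $A$ is the set of first-return loops at $a$. Constants may depend on the system and the potential. The first lemma replaces the product structure of the eigenfunction in \cite[Lemma 3.1]{Jae} by a coarse version which needs no eigenfunction.

\begin{lem}\label{lem:normalise}
Suppose that $\varphi\circ\pi_1$ is recurrent, with pressure $P$. Then there are a function $F:G\to\R^+$ and a quasi-Bernoulli measure $\mu$ on $A^\Z$ such that $F(\id)=1$ and
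\[
F(gh)\asymp F(g)F(h),\qquad\mu[w]\asymp\frac{\e^{-|w|P}W_\varphi(w)}{F(\Psi(w))}\qquad(g,h\in G,\ w\in A^*).
\]
\end{lem}

\begin{proof}
For $0<t\le1$ put $W_t(w):=t^{|w|}\e^{-|w|P}W_\varphi(w)$. These are weights on $A^*$, with constants independent of $t$. Let $\Gamma_t(g)$ be the sum of $W_t(w)$ over all $w\in A^*$ with $\Psi(w)=g$. Let $F_t(g)>0$ be the sum over those $w$ of which no proper prefix in $A^*$ is mapped to $g$. Then $F_t(\id)=1$. By assumption, $\Gamma_t(\id)$ is finite for $t<1$ and tends to infinity as $t\uparrow1$.

Cutting words at their first passage through $g$ gives
\[
\Gamma_t(g)\asymp F_t(g)\Gamma_t(\id),\qquad\Gamma_t(gh)\gtrsim F_t(g)\Gamma_t(h).
\]
So $F_t(gh)\gtrsim F_t(g)F_t(h)$ for $t<1$. By monotone convergence the same holds for $F:=F_1$. Taking $h=g^{-1}$ shows that $F$ is finite.

Fix $g\ne\id$. Let $E_t$ be the part of $\Gamma_t(\id)$ coming from words with no prefix mapped to $g$. Appending one fixed word counted in $F(g)$ maps these words injectively to words counted in $F(g)$. Hence $E_1<\infty$. Cutting the remaining words at $g$ gives
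\[
\Gamma_t(\id)-E_t\lesssim F_t(g)\Gamma_t(g^{-1})\lesssim F(g)F(g^{-1})\Gamma_t(\id).
\]
Dividing by $\Gamma_t(\id)$ and letting $t\uparrow1$, we get $F(g)F(g^{-1})\gtrsim1$, uniformly in $g$. Consequently $F(g)\gtrsim F(gh)F(h^{-1})\gtrsim F(gh)/F(h)$. This proves $F(gh)\asymp F(g)F(h)$.

Thus $\widetilde W:=W_1/(F\circ\Psi)$ is a weight on the full shift over $A$. For every $n$,
\[
\Gamma_t(\id)\gtrsim\sum_{w\in A^n}W_t(w)\,\Gamma_t(\Psi(w)^{-1})\asymp\Gamma_t(\id)\sum_{w\in A^n}W_t(w)\,F_t(\Psi(w)^{-1}).
\]
Letting $t\uparrow1$ gives $\sum_{w\in A^n}\widetilde W(w)\lesssim1$. On the other hand, $\sum_{w\in A^*}\widetilde W(w)\ge\Gamma_1(\id)=\infty$. So $\widetilde W$ has pressure zero on $A^\N$, and Fact \ref{fact:gibbs} provides $\mu$.
\end{proof}

The second lemma passes from first-return loops to single letters. It is a comparison of non-symmetric Dirichlet forms, in the spirit of Baldi, Lohou\'e and Peyri\`ere \cite{BLP}.

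\begin{lem}\label{lem:onestep}
Let $\Sigma$ be finitely irreducible, and let $\psi$ have bounded distortion and finite pressure. Then $\psi$ is recurrent, and $m^a_\psi$ is recurrent if and only if $m_\psi$ is.
\end{lem}

\begin{proof}
Let $\nu:=\mu_\psi$. The normalised restriction of $\nu$ to $[a]$ is invariant under the first-return map. So $\mu^a_\psi[w]:=\nu[wa]/\nu[a]$ defines an induced Gibbs measure, and $\psi$ is recurrent.

Let $r_n$ be the $\nu$-probability that $n$ consecutive letters avoid $a$. Then $r_n\to0$ by ergodicity, and $r_{n+k}\lesssim r_nr_k$. Hence $r_n$ decays exponentially. Let $L$ be the length of the first-return loop covering position $0$ in a two-sided sequence. If $L>2n$, then $x_{[-n,-1]}$ or $x_{[1,n]}$ avoids $a$. So $\nu\{x_0=i,\ L>2n\}\lesssim\nu[i]r_n$. Let $n_i(w)$ be the number of occurrences of $i$ in $w$. Decomposing $\{x_0=i\}$ according to the covering loop and its position, we obtain
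\begin{equation}\label{eq:kac}
\sum_{w\in A}\nu[wa]\,n_i(w)=\nu[i],\qquad\sum_{w\in A}\nu[wa]\,|w|\,n_i(w)\lesssim\nu[i].
\end{equation}

Let $U(\omega)$ be left translation by $\Psi(\omega)$ on the real space $\ell^2(G)$, and put
\[
\Delta:=\sum_{i\in I}\nu[i](1-U(i)),\qquad\Delta_a:=\sum_{w\in A}\nu[wa](1-U(w)).
\]
The function $\xi_f(\omega):=|U(\omega)f-f|=|U(\omega)^*f-f|$ is subadditive under concatenation. We have
\[
\mathcal E(f):=\langle\Delta f,f\rangle=\tfrac12\sum_i\nu[i]\,\xi_f(i)^2,\qquad
\mathcal E_a(f):=\langle\Delta_af,f\rangle=\tfrac12\sum_w\nu[wa]\,\xi_f(w)^2.
\]
Write $w_j\in I$ for the letters of $w$. By \eqref{eq:kac} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:energy}
\sum_{w\in A}\nu[wa]\Bigl(\sum_j\xi_f(w_j)\Bigr)^2\lesssim\mathcal E(f).
\end{equation}
In particular, $\mathcal E_a\lesssim\mathcal E$.

For the reverse inequality, finite irreducibility gives, for each $i\in I$, a first-return loop $w(i)=\tau_i\,i\,\tau_i'$ with $\tau_i,\tau_i'$ in a fixed finite set of possibly empty words. The map $i\mapsto w(i)$ has bounded multiplicity, and
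\[
\nu[w(i)a]\gtrsim\nu[i],\qquad\xi_f(i)\le\xi_f(w(i))+\xi_f(\tau_i)+\xi_f(\tau_i').
\]
Since $\Psi(A^*)=G$, each fixed word $\tau$ satisfies $\xi_f(\tau)^2\lesssim\mathcal E_a(f)$. Therefore $\mathcal E\asymp\mathcal E_a$.

Next, combine the identity
\[
U(w)-1-\sum_j(U(w_j)-1)=\sum_j\bigl(U(w_1\cdots w_{j-1})-1\bigr)\bigl(U(w_j)-1\bigr)
\]
with the equality in \eqref{eq:kac} and with \eqref{eq:energy}. This gives
\begin{equation}\label{eq:sector}
|\langle(\Delta_a-\Delta)f,f'\rangle|\lesssim\mathcal E(f)^{1/2}\mathcal E(f')^{1/2}\asymp\mathcal E(f)^{1/2}\mathcal E_a(f')^{1/2}.
\end{equation}

Let $\delta$ be the indicator of $\id$. For $\lambda>0$ put $f:=(\lambda+\Delta)^{-1}\delta$, $f':=(\lambda+\Delta_a^*)^{-1}\delta$, $b:=\langle f,\delta\rangle$ and $b_a:=\langle f',\delta\rangle$. Then $b=\lambda|f|^2+\mathcal E(f)$ and $b_a=\lambda|f'|^2+\mathcal E_a(f')$. By the resolvent identity and \eqref{eq:sector},
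\[
|b-b_a|=|\langle(\Delta_a-\Delta)f,f'\rangle|\lesssim(b\,b_a)^{1/2}.
\]
Hence $b\asymp b_a$, uniformly in $\lambda$. As $\lambda\downarrow0$, the number $b$ tends to $\sum_nm_\psi^{*n}(\id)$, and $b_a$ tends to $\nu[a]^{-1}\sum_n(m^a_\psi)^{*n}(\id)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $P:=\PP(\varphi\circ\pi_1,\sigma\rtimes\Psi)$. For every homomorphism $c$ we have $W_{\varphi_c}=W_\varphi/(c\circ\Psi)$. This agrees with $W_\varphi$ on loops with $\Psi(w)=\id$, so $P\le\PP(\varphi_c,\sigma)$.

Suppose that \eqref{eq:crit} holds. Theorem \ref{thm:compare} (2), applied to $\mu^a_{\varphi_c}$ with $H=\{\id\}$ and $s\uparrow1$, gives
\[
\sum_{w\in A^*:\,\Psi(w)=\id}\e^{-|w|\PP(\varphi_c,\sigma)}W_\varphi(w)\asymp\sum_{w\in A^*:\,\Psi(w)=\id}\mu^a_{\varphi_c}[w]=\infty.
\]
Hence $P=\PP(\varphi_c,\sigma)$, and $\varphi\circ\pi_1$ is recurrent.

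Conversely, let $\varphi\circ\pi_1$ be recurrent, and take $F$ and $\mu$ from Lemma \ref{lem:normalise}. Then $\sum_{\Psi(w)=\id}\mu[w]=\infty$. By Theorem \ref{thm:compare} (2), the image $m$ under $\Psi$ of the one-letter marginal of $\mu$ is recurrent. Its support $\Psi(A)$ generates $G$ as a semigroup. So $G$ is a recurrent group, and assertion (2) follows from Theorem \ref{thm:var}.

In particular, $G$ has a left-invariant mean. Define $\log c(g)$ to be the mean of the bounded function $h\mapsto\log F(gh)-\log F(h)$. Then $c$ is a homomorphism and $c\asymp F$. Thus
\[
\mu[w]\asymp\e^{-|w|P}W_{\varphi_c}(w),\qquad w\in A^*.
\]
The series $\sum_{w\in A^*}t^{|w|}\mu[w]$ diverges for $t=1$. For $t<1$ it is at most $\sum_nt^n$, since $|w|\ge n$ on $A^n$. Therefore $\PP(\varphi_c,\sigma)=P$, the potential $\varphi_c$ is recurrent, $\mu=\mu^a_{\varphi_c}$ and $m=m^a_{\varphi_c}$. This is \eqref{eq:crit}.

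To prove (1), let $c'$ be any homomorphism with $\PP(\varphi_{c'},\sigma)=P$. The loops with $\Psi(w)=\id$ already make $\varphi_{c'}$ recurrent. Put $\mu':=\mu^a_{\varphi_{c'}}$ and
\[
H_n:=\sum_{w\in A^n}(\mu[w]\mu'[w])^{1/2}.
\]
The same loops show that $\sum_nH_n=\infty$. Since $H_{n+k}\lesssim H_nH_k$, this forces $\inf_nH_n>0$. So $\mu$ and $\mu'$ are not mutually singular, and being ergodic they coincide. Hence $c'/c$ is bounded on $\Psi(A^*)=G$, which gives $c'=c$.

Finally, if $\Sigma$ is finitely irreducible, then \eqref{eq:crit} and \eqref{eq:crit2} are equivalent by Lemma \ref{lem:onestep}.
\end{proof}

\end{document}
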